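\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{ThmA}[Thm]{Theorem A}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ess}{Ess}
\newcommand{\rk}{\overline{\kappa}_T}

\begin{document}

\title{Kurosh rank of intersections of subgroups\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Antol\'in, Martino and Schwabrow that the strengthened Hanna Neumann inequality holds for Kurosh rank in free products of right-orderable groups. Its central step, which expresses the reduced Kurosh rank as a number of orbits of edges, is done by counting one family of finite subtrees in two ways. The Friedman--Mineyev theorem for free groups is a special case.
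\end{abstract}

\section{Introduction}

For a free group $H$, write $\overline r(H)=\max\{0,\rank(H)-1\}$. Hanna Neumann \cite{HNeumann} showed that subgroups $H,K$ of a free group $F$ satisfy $\overline r(H\cap K)\leq 2\,\overline r(H)\,\overline r(K)$, and conjectured that the factor $2$ is unnecessary. Walter Neumann \cite{WNeumann} proposed the stronger inequality
\begin{equation}\label{eq:shnc}
\sum_{HgK\in H\backslash F/K}\overline r(H^g\cap K)\leq \overline r(H)\,\overline r(K),
\qquad H^g=g^{-1}Hg.
\end{equation}
It was proved independently by Friedman \cite{Friedman} and Mineyev \cite{Mineyev1}. Mineyev's argument, which was put in combinatorial form by Dicks \cite{Dicks} and by Mineyev \cite{Mineyev2}, depends on ordering $F$.

\begin{Def}
A group $G$ is \emph{right-orderable} if it has a total order such that $a<b$ implies $ag<bg$ for all $a,b,g\in G$. Such a group is torsion-free.
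\end{Def}

For subgroups of free products, rank is replaced by Kurosh rank. This notion comes from the Kurosh Subgroup Theorem, which we quote in the form given by Bass--Serre theory \cite[Chapter I]{DD}. It is the only result that we use without proof. The rank of a connected graph means the rank of its fundamental group.

\begin{Thm}[Kurosh Subgroup Theorem]\label{thm:kurosh}
Let a group $H$ act on a tree $T$ with trivial edge stabilisers. The orbits of vertices with non-trivial stabiliser have a set of representatives $W$ such that
\[
H=F\ast\bigl(\ast_{v\in W}H_v\bigr),
\]
where $F$ is free of rank $\rank(T/H)$.
\end{Thm}

The Kurosh rank $\kappa_T(H)$ is $|W|+\rank(F)$, and $\rk(H)$ is its reduced version; see Section~\ref{sec:kr}. Bounds for the Kurosh rank of an intersection were obtained by Burns, Chau and Kam \cite{BCK} and by Ivanov \cite{Ivanov08}, who proved Hanna Neumann's inequality, with the factor $2$, in torsion-free free products. Antol\'in, Martino and Schwabrow \cite{AMS} removed that factor in the right-orderable case. The purpose of this note is to give a simpler proof of their theorem.

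\begin{ThmA}[Antol\'in--Martino--Schwabrow]
Suppose that a right-orderable group $G$ acts on a tree $T$ with trivial edge stabilisers. Then, for all subgroups $H$ and $K$ of $G$,
\[
\sum_{HgK\in H\backslash G/K}\rk(H^g\cap K)\leq \rk(H)\,\rk(K).
\]
\end{ThmA}

\begin{Rem}
No finiteness is assumed: ranks lie in $\mathbb N\cup\{\infty\}$, and $0\cdot\infty=0$. We write the double cosets as $HgK$ because these are the sets on which the summand is constant.
\end{Rem}

\begin{Rem}
A free product of right-orderable groups is right-orderable (see \cite{DS}), so Theorem A applies to its Bass--Serre tree. For a free group acting on its Cayley tree, it gives \eqref{eq:shnc}.
\end{Rem}

The outline of the proof is due to Mineyev and Dicks, and is also that of \cite{AMS}. One orders the edges of $T$, uses the order to attach to each subgroup $H$ a set of edges with exactly $\rk(H)$ orbits, and compares these sets for $H$, $K$ and $H^g\cap K$. Ivanov \cite{Ivanov17} gave a variant for factor-free subgroups. Klyachko and Zakharov \cite{KZ} streamlined the proof of Theorem A and extended it to virtually free products.

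The difficulty lies in counting the orbits. Both \cite{AMS} and \cite{KZ} delete the chosen edges and examine the stabilisers of the remaining components, in three steps. An argument with the axes of two hyperbolic elements shows that these stabilisers have Kurosh rank at most one. An argument with rays shows that they are non-trivial. A formula for the behaviour of Kurosh rank under splittings then gives the count.

Here all three steps are replaced by the double count in Theorem~\ref{thm:count}, which to our knowledge is new in this setting. It needs no axes, infinite paths or minimal subtrees, and no splitting of $H$. The objects counted are borrowed from the theory of minimal spanning trees: they are the clusters formed by Kruskal's algorithm \cite{Kruskal} (see Remark~\ref{rem:last}).

\section{Kurosh rank}\label{sec:kr}

As in \cite{DD}, trees are non-empty and oriented, and actions preserve the orientation. Our actions are on the right. The vertex and edge sets of a graph $X$ are $VX$ and $EX$. In this section $T$ is a $G$-tree with trivial edge stabilisers and $H$ is a subgroup of $G$.

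\begin{Def}[Kurosh rank]
Write $c_T(H)$ for the number of $H$-orbits of vertices $v$ of $T$ with $H_v\neq1$. The \emph{Kurosh rank} and the \emph{reduced Kurosh rank} of $H$ are
\[
\kappa_T(H)=c_T(H)+\rank(T/H),\qquad \rk(H)=\max\{0,\kappa_T(H)-1\}.
\]
A \emph{cofinite $H$-subtree} is an $H$-invariant subtree $X$ of $T$ with $X/H$ finite.
\end{Def}

The following facts are standard; we include proofs for completeness.

\begin{Prop}\label{prop:rank}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $X$ is a cofinite $H$-subtree and $V_0=\{v\in VX: H_v=1\}$, then
\[
\kappa_T(H)-1=|EX/H|-|V_0/H|.
\]
\item[\textup{(ii)}] If $\kappa_T(H)$ is finite, then there is a cofinite $H$-subtree.
\item[\textup{(iii)}] $\rk(H)=0$ if and only if $H$ is cyclic or fixes a vertex.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Send each vertex outside $X$ to the first edge of its shortest path to $X$. This is an $H$-equivariant bijection onto the edges outside $X$. So the vertices outside $X$ have trivial $H$-stabiliser, and $c_T(H)=|VX/H|-|V_0/H|$. The bijection also shows that $T/H$ is obtained from $X/H$ by adding vertices in order of distance, each with a single edge joining it to a nearer vertex. Hence $\rank(T/H)=\rank(X/H)=|EX/H|-|VX/H|+1$. Add the two equalities.

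(ii) By Theorem~\ref{thm:kurosh}, $H$ is generated by a finite set $S$ and the stabilisers of the vertices in a finite set $W$. Take a vertex $u$ and a finite subtree $D$ containing $u$, $uS$ and $W$. Then $D$ meets $Dh$ for each generator $h$, so $\bigcup_{h\in H}Dh$ is connected, and is a cofinite $H$-subtree.

(iii) If $\kappa_T(H)\leq1$, then $H$ is cyclic or fixes a vertex by Theorem~\ref{thm:kurosh}. The same theorem gives $\kappa_T(H)\leq 1$ for cyclic $H$, since a cyclic group is not a free product of two non-trivial groups. If $H$ fixes a vertex, take that vertex as $X$ in (i).
\end{proof}

\section{Main Argument}

From now on $G$ and $T$ are as in Theorem A. Fix a right-invariant order on $G$, and any total order on a set of representatives for the $G$-orbits of edges. Each edge is uniquely of the form $eg$, with $e$ a representative and $g\in G$. Comparing the pairs $(e,g)$ lexicographically gives a $G$-invariant total order $<$ on $ET$.

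\begin{Def}[Essential edges]
Let $X$ be a subtree of $T$. A subtree $C$ of $X$ is \emph{small} in $X$ if only finitely many edges of $X$ have an endpoint in $C$. An edge of $X$ \emph{leaves} $C$ if exactly one of its endpoints is in $C$.

Given $e\in EX$, delete from $X$ all edges $f\geq e$. The two components that contain the endpoints of $e$ are the \emph{sides} of $e$ in $X$. Call $e$ \emph{essential} in $X$ if neither side is small in $X$, and write $\Ess(X)$ for the set of such edges.
\end{Def}

The order is $G$-invariant, and enlarging $X$ can only enlarge a side and the set of edges that meet it. Therefore
\begin{equation}\label{eq:mono}
\Ess(Xg)=\Ess(X)g \ \text{ for } g\in G,\qquad
\Ess(Z)\subseteq\Ess(X)\ \text{ for subtrees } Z\subseteq X.
\end{equation}

\begin{Thm}\label{thm:count}
If $H\leqslant G$ and $X$ is a cofinite $H$-subtree, then $|\Ess(X)/H|=\rk(H)$.
\end{Thm}

\begin{proof}
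If $X$ is finite, it has no essential edges. As $H$ is torsion-free and acts freely on $EX$, either $H=1$ or $X$ is a single vertex, so $\rk(H)=0$ too.

Suppose then that $X$ is infinite. A small subtree is finite, and the set of edges leaving it is finite and non-empty. Call a small subtree $C$ a \emph{basin} if every edge of $C$ is less than every edge leaving $C$. For $i=0,1,2$, let $n_i$ be the number of $H$-orbits of edges of $X$ with exactly $i$ small sides. These numbers are finite, and $n_0=|\Ess(X)/H|$. We count the $H$-orbits of basins in two ways.

\medskip
\emph{By the least edge leaving.} If $e$ is the least edge leaving a basin $C$, then the edges of $C$ are $<e$ and those leaving it are $\geq e$, so $C$ is a side of $e$. Conversely, a small side of an edge $e$ is a basin, and $e$ is the least edge leaving it. Thus an edge with $i$ small sides arises from exactly $i$ basins. Since $H$ acts freely on edges, the number of orbits of basins is
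\[
n_1+2n_2 .
\]

\emph{By the greatest edge inside.} If $e$ is the greatest edge of a basin $C$, then the edges leaving $C$ are $>e$, so deleting $e$ splits $C$ into the two sides of $e$, and both are small. Conversely, if both sides of an edge $e$ are small, then their union with $e$ is a basin with greatest edge $e$. So the basins that contain an edge form $n_2$ orbits.

The other basins are the vertices $v$ of finite valence in $X$. The group $H_v$ acts freely on the non-empty set of edges of $X$ at $v$, with at most $2|EX/H|$ orbits. So $v$ has finite valence exactly when $H_v$ is finite, that is, trivial. With $V_0$ as in Proposition~\ref{prop:rank}(i), the number of orbits of basins is therefore
\[
|V_0/H|+n_2 .
\]

Comparing the two counts gives $n_1+n_2=|V_0/H|$. By Proposition~\ref{prop:rank}(i),
\[
n_0=|EX/H|-|V_0/H|=\kappa_T(H)-1,
\]
and this equals $\rk(H)$ because $n_0\geq0$.
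\end{proof}

The remaining step is the usual one. The injection below appears in \cite{AMS} and is the orbit-intersection lemma of \cite{KZ}. As in \cite{KP}, we apply it to arbitrary cofinite subtrees.

\begin{proof}[Proof of Theorem A]
If $\rk(H)=0$ or $\rk(K)=0$, then Proposition~\ref{prop:rank}(iii) shows that every $H^g\cap K$ is cyclic or fixes a vertex, and hence that the sum is $0$. Otherwise there is nothing to prove unless both ranks are finite. So, by Proposition~\ref{prop:rank}(ii), we may choose a cofinite $H$-subtree $X$ and a cofinite $K$-subtree $Y$.

Let $R$ be a set of representatives for $H\backslash G/K$. For $g\in R$, the group $L_g=H^g\cap K$ preserves $Xg$, $Y$ and $Z_g=Xg\cap Y$. The map
\begin{equation}\label{eq:map}
\bigsqcup_{g\in R}EZ_g/L_g\longrightarrow EX/H\times EY/K,
\qquad eL_g\longmapsto(eg^{-1}H,\;eK),
\end{equation}
is well defined, and we check that it is injective. Suppose that $eL_g$ and $e'L_{g'}$ have the same image, so that $e'=ek$ and $e'g'^{-1}=eg^{-1}h$ with $h\in H$ and $k\in K$. As $e$ has trivial stabiliser, $gk=hg'$. Hence $g=g'$ and $k=g^{-1}hg\in L_g$, as required.

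If $Z_g$ is empty, then $L_g$ fixes the vertex of $Y$ nearest to $Xg$, so $\rk(L_g)=0$. Discard these $g$ from $R$. Each remaining $Z_g$ is a tree, and it is a cofinite $L_g$-subtree because the target of \eqref{eq:map} is finite. By \eqref{eq:mono},
\[
\Ess(Z_g)\subseteq\Ess(X)g\cap\Ess(Y),
\]
so \eqref{eq:map} sends $\Ess(Z_g)/L_g$ into $\Ess(X)/H\times\Ess(Y)/K$. Theorem~\ref{thm:count} now gives
\begin{align*}
\sum_{g\in R}\rk(L_g)&=\sum_{g\in R}|\Ess(Z_g)/L_g|\\
&\leq|\Ess(X)/H|\cdot|\Ess(Y)/K|=\rk(H)\,\rk(K).\qedhere
\end{align*}
\end{proof}

\begin{Rem}\label{rem:last}
Suppose that $X$ is locally finite. By K\"onig's lemma, an edge is then essential exactly when it is the greatest edge of a bi-infinite reduced path in $X$. These are Mineyev's order-essential edges \cite{Mineyev2}, which are the bridges of \cite{Dicks,AMS}. The other edges form what probabilists call the wired minimal spanning forest of the order \cite{LPS}, and our definition by sides adapts a standard description of that forest. The identity $n_1+n_2=|V_0/H|$ says that the forest has one orbit of edges for each free orbit of vertices. It parallels the fact that the random wired minimal spanning forest of an infinite Cayley graph has expected degree two.

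Because smallness is measured by incident edges, a side containing a vertex with non-trivial stabiliser is treated just like an infinite side. This is why the count is the same for free products as for free groups.
\end{Rem}

\end{document}
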